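\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cKO}{\mathcal{KO}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
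\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Ahat}{\hat{A}}
\newcommand{\Def}[1]{\textbf{\boldmath #1}}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Chern numbers of varieties with even canonical class]{Chern numbers of varieties with even canonical class in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field, we determine which systems of integers are the Chern numbers of a smooth projective variety, possibly disconnected, whose canonical bundle is a square. In characteristic different from $2$, the answer is the same as for stably complex spin manifolds. In characteristic $2$, all the congruences of Rokhlin type disappear, and in dimension $4k+2$ the lattice of Chern numbers grows by the index $2^{P(k)}$, where $P$ is the partition function. We also compute the group generated by the Chern numbers of varieties whose canonical bundle is an $N$th power.
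\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Hirzebruch60}, Hirzebruch asked which systems of integers are the Chern numbers of a smooth projective variety. If disconnected varieties are allowed, the answer follows from theorems of Milnor, Hattori, and Stong \cite{Hattori66, Stong65, Stong68}: the only constraint is that the Riemann--Roch formula should return integers. Merkurjev showed that the lattice so obtained is the same over all fields \cite{Merkurjev02}.

We answer the same question for varieties whose canonical bundle is a square, in all dimensions and all characteristics. Here the base field matters. Over $\C$, such a variety is a spin manifold. It therefore obeys Rokhlin's theorem \cite{Rokhlin52} and its generalization by Atiyah and Hirzebruch \cite{AtiyahH59}, according to which certain Euler characteristics are even. On the other hand, a non-classical Enriques surface in characteristic $2$ has trivial canonical bundle and signature $-8$ \cite{BombieriM76}. So there are two things to decide: whether algebraic varieties satisfy constraints beyond the topological ones, and how many of the parity constraints survive in characteristic $2$. We show that there are no further constraints, and that in characteristic $2$ only Riemann--Roch integrality remains.

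Throughout, $\kk$ is an algebraically closed field, and a \Def{variety} is a smooth projective scheme of pure dimension, not necessarily connected. A \Def{spin variety} is a variety $X$ admitting a line bundle $\te$ with $\te^{2} \cong \om_X$.

\subsection*{Spin varieties}

Let $c_1, c_2, \ldots$ be the elementary symmetric functions in variables $x_1, x_2, \ldots$ of degree $1$. A \Def{Chern vector} of dimension $n$ is a linear form $v$ on the degree $n$ part of $\Q[c_1, c_2, \ldots]$. We evaluate $v$ on a power series by taking its component of degree $n$. The Chern numbers of a variety $X$ form a Chern vector $[X]$.

Let $\cK$ be the ring generated by the elementary symmetric functions in the $e^{x_i} - 1$, and let $\cKO$ be the ring generated by those in the $e^{x_i} + e^{-x_i} - 2$. Write $\Td = \prod_i x_i/(1 - e^{-x_i})$ and $\Ahat = e^{-c_1/2}\, \Td$.

\begin{definition}
Let $N \geq 1$. A Chern vector $v$ is \Def{$N$-admissible} if
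\[
v(\xi\, e^{j c_1/N}\, \Td) \in \Z \quad \text{for all } \xi \in \cK \text{ and } j \in \Z.
\]
It satisfies the \Def{Rokhlin condition} if $v(\eta \Ahat) \in 2\Z$ for all $\eta \in \cKO$.
\end{definition}

The following classification is proved as Theorem~\ref{thm:Spin}.

\begin{theorem}\label{thm:SpinIntro}
Let $v$ be a Chern vector of dimension $n \geq 1$.
\begin{enumerate}
\item Suppose that $\cha \kk = 2$ or that $n \not\equiv 2 \pmod 4$. Then $v$ is the Chern vector of a spin variety over $\kk$ if and only if it is $2$-admissible.
\item Suppose that $\cha \kk \neq 2$ and $n \equiv 2 \pmod 4$. Then $v$ is the Chern vector of a spin variety over $\kk$ if and only if it is $2$-admissible and satisfies the Rokhlin condition.
\end{enumerate}
\end{theorem}

\begin{example}
For $n = 2$, the vector $(c_1^2, c_2)$ is $2$-admissible when $8 \mid c_1^2$ and $12 \mid c_1^2 + c_2$. This lattice is spanned by the quadric surface $(8,4)$ and the Enriques surface $(0,12)$. The Rokhlin condition reads $48 \mid c_1^2 - 2c_2$, and replaces the second generator by the K3 surface $(0,24)$.
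\end{example}

Over $\C$, the theorem gives the spin analogue of Milnor's theorem: if a complex cobordism class of positive dimension contains a manifold with even first Chern class, then it contains a spin variety (Corollary~\ref{cor:Complex}).

\subsection*{Roots of higher order}

For $N \geq 3$, the Chern vectors of varieties whose canonical bundle is an $N$th power need not form a group, as one sees for curves. We compute the group that they generate (Theorem~\ref{thm:Group}). Let $P(k)$ be the number of partitions of $k$.

\begin{theorem}\label{thm:GroupIntro}
Let $N, n \geq 1$. The Chern vectors of the $n$-dimensional varieties over $\kk$ whose canonical bundle is an $N$th power generate the group of all $N$-admissible vectors, unless $N$ is even, $\cha \kk \neq 2$, and $n = 4k+2$. In that case they generate the subgroup defined by the Rokhlin condition, and the quotient is $(\Z/2)^{P(k)}$.
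\end{theorem}

\subsection*{The method}

Ample divisors account for the whole lattice except for an elementary abelian $2$-group. Its rank is bounded above by a computation of Conner and Floyd. The main task is to realize this quotient, on which every such divisor has class zero. We do so with Hilbert squares $Y^{[2]}$ of Calabi--Yau hypersurfaces. The key is a congruence for complex varieties (Proposition~\ref{pr:Half}): if $Y$ has even dimension and even Pontryagin numbers, then modulo $2$ the Pontryagin numbers of $Y^{[2]}$ are those of $(\frac{1}{2}[Y])^2$. A discrete valuation ring of mixed characteristic carries these generators to characteristic $p$. In characteristic $2$, their products with an Enriques surface supply the remaining classes.

\subsection*{Relation to special unitary cobordism}

The topological side of the problem is classical. Stong studied the cobordism of stably complex spin manifolds \cite{Stong67}, following the work of Conner and Floyd \cite{ConnerF66} on $SU$-manifolds. Our parity invariants are the $KO$-characteristic numbers of Anderson, Brown, and Peterson \cite{AndersonBP66}. On the algebraic side, Limonchenko, L\"u, and Panov proved that Calabi--Yau hypersurfaces generate the $SU$-cobordism ring after inverting $2$ \cite{LimonchenkoLP18}; see the survey \cite{ChernykhLP19}. Levine, Yang, and Zhao treated special linear algebraic cobordism with $2$ and the characteristic inverted \cite{LevineYZ21}. All the difficulty in our problem lies at the prime $2$. The use of the Hilbert square as an operation on cobordism classes goes back to Rost's degree formula and was developed by Vishik \cite{Vishik07}.

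We do not treat the problem for connected varieties, which already for surfaces includes questions of geography, nor the case of trivial canonical bundle.

\subsection*{Organization}

Section~\ref{sec:Setup} fixes notation and recalls the structure of the cobordism ring. Section~\ref{sec:Boundary} studies the classes of divisors, and Section~\ref{sec:Parity} the parity invariants. Hilbert squares are computed over $\C$ in Section~\ref{sec:Hilbert}. In Section~\ref{sec:DVR}, we specialize them to positive characteristic and prove Theorem~\ref{thm:GroupIntro}. Section~\ref{sec:Effective} removes the minus signs and proves Theorem~\ref{thm:SpinIntro}.

\section{Setup and conventions}\label{sec:Setup}

\subsection{Chern vectors}

\begin{notation}
Let $\cR = \Q[c_1, c_2, \ldots]$, and let $\ell$ be a further variable of degree $1$. Put
\[
V_n = \Hom(\cR_n, \Q), \qquad V_n^+ = \Hom(\cR[\ell]_n, \Q).
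\]
An $n$-dimensional variety $X$ with a line bundle $L$ defines $[X, L] \in V_n^+$, by substituting $c_i(T_X)$ for $c_i$ and $c_1(L)$ for $\ell$. The Whitney formula makes $V = \bigoplus_n V_n$ and $V^+ = \bigoplus_n V_n^+$ into graded rings, with $[X, L]\,[X', L'] = [X \times X', L \boxtimes L']$. We regard $V$ as the subring of $V^+$ of forms that vanish on multiples of $\ell$. For $v \in V_n$, write $s_n(v) = v(\sum_i x_i^n)$.
\end{notation}

Let $\LL \subset V$ be the subring generated by the Chern vectors of complex varieties. It is the complex cobordism ring, graded by complex dimension.

\begin{theorem}\label{thm:Classical}
\begin{enumerate}
\item \label{item:Poly} The ring $\LL$ is a polynomial ring $\Z[u_1, u_2, \ldots]$ with $\deg u_n = n$, and $s_n(u_n)$ is odd when $n$ is even. We have $\LL \ot \Q = V$, and the decomposable elements of $V_n$ form the hyperplane $s_n = 0$.
\item \label{item:Gens} The ring $\LL$ is generated by the projective spaces and the Milnor hypersurfaces, that is, the smooth divisors of bidegree $(1,1)$ in $\PP^i \times \PP^j$.
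\item \label{item:HS} A Chern vector $v$ lies in $\LL$ if and only if $v(\xi\, \Td) \in \Z$ for all $\xi \in \cK$.
\end{enumerate}
\end{theorem}

The first two parts are due to Milnor and Novikov, and the third to Hattori and Stong; see \cite[Chapter~VII]{Stong68}. The generators in \eqref{item:Gens} exist over every field, with the same Chern numbers.

Projective bundles parametrize lines. We write $[t^j]$ for the coefficient of $t^j$. If $E$ has Chern roots $x_1, \ldots, x_m$ on $X$, and $t = c_1(\cO(1))$, then
\begin{equation}\label{eq:Push}
\int_{\PP(E)} F(t) = \int_X\, [t^{-1}]\, \frac{F(t)}{\prod_i (t + x_i)},
\end{equation}
where the denominator is inverted in powers of $x_i/t$.

\subsection{Adding a line bundle}

\begin{notation}
Let $F_j \subset V^+$ consist of the forms that vanish on multiples of $\ell^{j+1}$. Thus $F_{-1} = 0$, $F_0 = V$, and $V_n^+ \subset F_n$. The \Def{leading term} of $v \in F_j$ is the Chern vector
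\[
\sigma_j(v) \colon f \mapsto v(\ell^j f), \qquad f \in \cR.
\]
It vanishes exactly when $v \in F_{j-1}$. Put $\beta_j = [\PP^j, \cO(1)]$. For $y \in V$, we have $y \beta_j \in F_j$ and $\sigma_j(y \beta_j) = y$. Let $\LL^+ = \bigoplus_j \LL \beta_j$.
\end{notation}

\begin{lemma}\label{lem:HSplus}
An element $v \in V_n^+$ lies in $\LL^+$ if and only if $v(\xi\, e^{j \ell}\, \Td) \in \Z$ for all $\xi \in \cK$ and $j \in \Z$. In particular, $[X, L] \in \LL^+$ for every variety $X$ over $\kk$ and every line bundle $L$.
\end{lemma}

\begin{proof}
By Riemann--Roch, the condition holds for every class $[X, L]$, hence on $\LL^+$. Conversely, let $v \in F_j$ satisfy it. For $\xi \in \cK$, we have
\[
\sigma_j(v)(\xi\, \Td) = v\big((e^{\ell} - 1)^j\, \xi\, \Td\big) \in \Z,
\]
so $\sigma_j(v) \in \LL$ by Theorem~\ref{thm:Classical}\eqref{item:HS}. The element $v - \sigma_j(v) \beta_j \in F_{j-1}$ satisfies the condition too, and we conclude by induction on $j$.
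\end{proof}

\begin{notation}\label{nota:Cycles}
Let $Z^N \subset \LL^+$ consist of the elements that vanish on all multiples of $c_1 + N \ell$.
\end{notation}

If $L^N \cong \om_X$, then $[X, L] \in Z^N$. An element of $Z^N$ is determined by its restriction to $\cR$. By Lemma~\ref{lem:HSplus}, this restriction identifies $Z^N_n$ with the group of $N$-admissible Chern vectors of dimension $n$.

\section{The boundary operator}\label{sec:Boundary}

\subsection{Classes of divisors}

\begin{definition}
Let $d = c_1 + N\ell$, and let $c$ be the total Chern class. Define $\partial_N \colon V^+_{n+1} \to V^+_n$ by
\[
(\partial_N v)\big(f(c, \ell)\big) = v\big(d \cdot f(c/(1+d), \ell)\big),
\]
and put $B^N = \partial_N \LL^+$.
\end{definition}

Let $M$ be a variety with a line bundle $L$, and let $Y$ be a smooth divisor in $|L^N \ot \om_M^{-1}|$. By adjunction, $\om_Y \cong L^N|_Y$ and $\partial_N [M, L] = [Y, L|_Y]$. We call such a $Y$ an \Def{$N$-divisor}.

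\begin{proposition}\label{pr:Divisors}
The group $B^N_n$ is generated by the classes of $N$-divisors over $\kk$. In particular, $B^N \subset Z^N$.
\end{proposition}

\begin{proof}
These classes lie in $B^N$ by Lemma~\ref{lem:HSplus}. By Theorem~\ref{thm:Classical}\eqref{item:Gens}, the group $\LL^+_{n+1}$ is generated by classes $[M, L]$ of pairs over $\kk$. Choose an ample line bundle $H$ on $M$. The function
\[
b(t) = \partial_N [M, L \ot H^t], \qquad t \in \Z,
\]
is a polynomial of degree at most $n+1$. So $b(t)$ is an integer combination of $b(t+1), \ldots, b(t+n+2)$, and hence $b(0)$ is an integer combination of values at arbitrarily large integers. For large $t$, the bundle $(L \ot H^t)^N \ot \om_M^{-1}$ is very ample. By Bertini's theorem, $b(t)$ is then the class of an $N$-divisor.
\end{proof}

\subsection{Reduction to the Conner--Floyd complex}

The operator $\partial_N$ preserves each $F_j$. On $F_0 = V$ it does not depend on $N$, and we denote it by $\partial$. On $F_j$, we have $\sigma_j \partial_N = \partial \sigma_j$.

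\begin{notation}
Let $Z \subset \LL$ consist of the elements that vanish on all multiples of $c_1$, and let $B = \partial \LL$. Then $B \subset Z = Z^N \cap F_0$ and $B \subset B^N$.
\end{notation}

We use the following computation.

\begin{theorem}[{\cite[Theorem~11.8]{ConnerF66}}]\label{thm:ConnerFloyd}
Let $W \subset \LL$ consist of the elements that vanish on all multiples of $c_1^2$. Then $(W, \partial)$ is a complex, and its homology is a polynomial algebra over $\F_2$ with one generator in degree $2$ and one in each degree $4k$ for $k \geq 2$.
\end{theorem}

Elements of $Z$ are cycles of this complex, and $\partial W \subset B$. So $Z_n/B_n$ is a subquotient of its homology in degree $n$.

\begin{proposition}\label{pr:Reduce}
If $N$ is odd, then $Z^N = B^N$. If $N$ is even, then $Z^N = B^N + Z$.
\end{proposition}

\begin{proof}
For $y \in Z$ and $w \in \LL^+$, we have
\begin{equation}\label{eq:Linear}
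\partial_N(y w) = y\, \partial_N w,
\end{equation}
since all terms involving the first Chern class of the factor $y$ vanish. As $\partial [\PP^1] = 2$, this shows that $2Z \subset B$.

Let $z \in Z^N \cap F_j$ be homogeneous, and put $y = \sigma_j(z) \in \LL$. Then $y \in Z$, because $z(\ell^j c_1 f) = -N z(\ell^{j+1} f) = 0$. We claim that $y$ lies in the subgroup
\[
\Lambda = \sigma_j(B^N \cap F_j),
\]
unless $j = 0$ and $N$ is even. The proposition follows from the claim by induction on $j$.

Since $\sigma_j \partial_N (w \beta_j) = \partial w$ for $w \in \LL$, the group $\Lambda$ contains $B$, and hence $2y$. It remains to find an odd multiple of $y$ in $\Lambda$.

Suppose that $N + j$ is odd. The element $\partial_N \beta_{j+1}$ has dimension $j$, so it lies in $F_j$, and its leading term is the integer $N + j + 2$. By \eqref{eq:Linear}, the leading term of $\partial_N(y \beta_{j+1})$ is $(N+j+2)y$.

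Suppose that $N + j$ is even and $j \geq 1$. Write $z = y \beta_j + y' \beta_{j-1} + \cdots$ with $y' \in \LL$. Evaluating $z$ on $(c_1 + N\ell)\, \ell^{j-1} f$ for $f \in \cR$ gives
\[
(N + j + 1)\, y(f) + y'(c_1 f) = 0.
\]
Apply this to $f(c/(1+c_1))$. Since $y$ vanishes on multiples of $c_1$, we get $\partial y' = -(N+j+1) y$. Thus $(N+j+1)y \in B \subset \Lambda$.
\end{proof}

Together with Theorem~\ref{thm:ConnerFloyd}, this gives an upper bound.

\begin{corollary}\label{cor:Bound}
The group $Z^N_n / B^N_n$ vanishes if $N$ or $n$ is odd. If $n = 4k$ or $n = 4k+2$, it is an $\F_2$-vector space of dimension at most $P(k)$.
\end{corollary}

\section{Parity of Euler characteristics}\label{sec:Parity}

\begin{notation}
Let $R = \Z[a_1, a_2, \ldots]$, where $a_r$ has weight $r$, and put
\[
q(u) = 1 + \sum_{r \geq 1} a_r u^r, \qquad Q(x) = q(x^2).
\]
Define ring homomorphisms $\Phi, \ka \colon V \to R \ot \Q$ by
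\[
\Phi(v) = v\Big(\prod_i Q(x_i)\Big), \qquad \ka(v) = v\Big(\Ahat \prod_i q(e^{x_i} + e^{-x_i} - 2)\Big).
\]
We write $\Phi(X)$ and $\ka(X)$ for their values on $[X]$.
\end{notation}

The coefficients of $\Phi(v)$ are Pontryagin numbers, so $\Phi(\LL) \subset R$. Both maps vanish in odd dimensions. For $v \in V_n$, the polynomial $\ka(v)$ has weight at most $n/2$, and its part of weight $n/2$ is $\Phi(v)$.

The coefficients of $\ka(v)$ are the numbers $v(\eta \Ahat)$, with $\eta$ running through the basis of $\cKO$ formed by the monomial symmetric functions. Since $e^{-x} - 1$ is an integral power series in $e^x - 1$, they are integers if $v$ is $N$-admissible with $N$ even. In that case we let $\kb(v) \in R/2$ be the reduction of $\ka(v)$. The Rokhlin condition says that $\kb(v) = 0$.

For a virtual bundle $E$ on a variety $X$, let $\Pi(E)$ be the multiplicative class with
\[
\Pi(A) = q(A + A^{-1} - 2)
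\]
for line bundles $A$. It is a series in the $a_r$ with coefficients in $K_0(X)$. If $\te^2 \cong \om_X$, then Riemann--Roch gives
\[
\ka(X) = \chi\big(X, \te \ot \Pi(T_X)\big).
\]
Call $\eta \in K_0(X)$ \Def{balanced} if its Chern character lies in even codimension. The coefficients of $\Pi(E)$ are balanced. For balanced $\eta$ and any vector bundle $A$, Serre duality and Riemann--Roch give
\begin{equation}\label{eq:Duality}
\chi(X, \om_X \ot A^{\vee} \ot \eta) = (-1)^{\dim X} \chi(X, A \ot \eta).
\end{equation}

The next lemma is the algebraic form of the Atiyah--Hirzebruch theorem, with its usual proof.

\begin{lemma}\label{lem:Rokhlin}
Suppose that $\cha \kk \neq 2$, and let $X$ be a spin variety of dimension $n \equiv 2 \pmod 4$. Then $\kb(X) = 0$.
\end{lemma}

\begin{proof}
Put $z_i = e^{x_i}$. The exterior powers of $T_X \oplus T_X^{\vee}$ have generating series $\prod_i (1 + (z_i + z_i^{-1}) t + t^2)$. Comparing coefficients shows inductively that the elementary symmetric functions in the $z_i + z_i^{-1}$ are integer combinations of these exterior powers. Each exterior power carries a nondegenerate symmetric bilinear form, and so does any tensor product of them. It therefore suffices to show that $\chi(X, \te \ot E)$ is even for every bundle $E$ with such a form.

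Serre duality gives $h^i(\te \ot E) = h^{n-i}(\te \ot E)$. It also gives a nondegenerate pairing on $H^{n/2}(X, \te \ot E)$, which is skew-symmetric because $n/2$ is odd. As $\cha \kk \neq 2$, this space has even dimension.
\end{proof}

\begin{lemma}\label{lem:KillBoundary}
If $N$ is even, then $\kb$ vanishes on $B^N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:Divisors}, it suffices to consider an $N$-divisor $Y \subset M$, which we may take of even dimension. Put $\te = L^{N/2}$ on $M$, so that $\te(-Y) \cong \om_M \ot \te^{-1}$. Let $\eta$ be a coefficient of $\Pi(T_M - \cO(Y))$. Since $M$ has odd dimension, \eqref{eq:Duality} gives
\[
\chi(Y, \te \ot \eta) = \chi(M, \te \ot \eta) - \chi(M, \om_M \ot \te^{-1} \ot \eta) = 2 \chi(M, \te \ot \eta). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Triple}
Let $N$ be even, and let $X$ be a spin variety of even dimension. There is a variety $X'$ of the same dimension whose canonical bundle is an $N$th power and which satisfies $\kb(X') = \kb(X)$.
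\end{lemma}

\begin{proof}
Let $\te^2 \cong \om_X$, and choose $L$ so that $A = L^{N/2} \ot \te^{-1}$ is very ample. The total space of $A$ is the complement of the vertex in the projective cone over $X$. A general cubic hypersurface misses the vertex and cuts out a smooth triple cover $f \colon X' \to X$. We have
\[
T_{X'} = f^*(T_X + A - A^3), \qquad f_* \cO_{X'} = 1 + A^{-1} + A^{-2}
\]
in $K$-theory, and $\om_{X'} \cong f^*(\te \ot A)^2 \cong f^* L^N$. Put $y = A + A^{-1} - 2$, so that $A^3 + A^{-3} - 2 = y(y+3)^2$. By the projection formula,
\[
\ka(X') = \chi\Big(X,\ \te \ot \Pi(T_X) \ot \frac{(y+3)\, q(y)}{q(y(y+3)^2)}\Big).
\]
The last factor is congruent to $3$ modulo $y$. For balanced $\eta$, equation~\eqref{eq:Duality} shows that $\chi(\te \ot y \ot \eta) = 2\chi(\te \ot A \ot \eta) - 2\chi(\te \ot \eta)$. Hence $\ka(X') \equiv 3 \ka(X) \pmod 2$.
\end{proof}

\section{Hilbert squares in characteristic zero}\label{sec:Hilbert}

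Let $Y$ be a variety of dimension $m \geq 2$ over a field of characteristic zero. Let $\widetilde{X}$ be the blow-up of $Y \times Y$ along the diagonal, with projections $p_1, p_2$ to $Y$ and exceptional divisor $E = \PP(T_Y)$. The Hilbert scheme $Y^{[2]}$ of length two subschemes is the quotient of $\widetilde{X}$ by the exchange of factors. The quotient map $\rho \colon \widetilde{X} \to Y^{[2]}$ is a double cover ramified along $E$.

\begin{lemma}\label{lem:HilbSpin}
If $m$ is even and $\om_Y$ is trivial, then the canonical bundle of $Y^{[2]}$ is a square.
\end{lemma}

\begin{proof}
Let $\Omega$ trivialize $\om_Y$. The form $p_1^* \Omega \wedge p_2^* \Omega$ has divisor $(m-1)E$. It is invariant because $m$ is even. So it descends to a form on $Y^{[2]}$ whose divisor is $(m-2)/2$ times the branch divisor. The class of the branch divisor of a double cover is divisible by $2$.
\end{proof}

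\subsection{Pontryagin numbers}

For the computation of Chern numbers we may work over $\C$, by the Lefschetz principle.

\begin{notation}
For a complex variety $X$ with Chern roots $x_1, \ldots, x_n$, put
\[
S_X(t) = \int_X \prod_{i=1}^n \frac{Q(x_i)\, Q(x_i + t)}{x_i + t} \in R(\!(t)\!).
\]
This expression is linear in the Chern numbers in each dimension, and it is multiplicative. So it defines a ring homomorphism $S \colon \LL \to R(\!(t)\!)$.
\end{notation}

The next formula is a numerical version of the relation between the Hilbert square and the Steenrod operation in cobordism; compare \cite{Vishik07}.

\begin{lemma}\label{lem:HilbFormula}
We have $2\, \Phi(Y^{[2]}) = \Phi(Y)^2 - [t^0]\big(Q(2t)\, S_Y(t)\big)$.
\end{lemma}

\begin{proof}
The cokernel of $T_{\widetilde{X}} \to \rho^* T_{Y^{[2]}}$ is $\cO_E(2E)$. The cokernel of $T_{\widetilde{X}} \to p_1^* T_Y \oplus p_2^* T_Y$ is the quotient of $p_1^* T_Y|_E$ by $\cO_E(E)$ \cite[Lemma~15.4]{Fulton98}. Therefore
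\[
\rho^* T_{Y^{[2]}} = p_1^* T_Y \ot \cO(-E) + p_2^* T_Y + \cO(2E) - 1
\]
in $K_0(\widetilde{X})$. Let $e$ be the class of $E$, and let $x_i$ and $x_i'$ be the Chern roots of $p_1^* T_Y$ and $p_2^* T_Y$. Then
\[
2\, \Phi(Y^{[2]}) = \int_{\widetilde{X}} G(e), \qquad G(e) = Q(2e) \prod_i Q(x_i - e)\, Q(x_i').
\]
The term $G(0)$ contributes $\Phi(Y)^2$. On $E$, we have $e = -t$ and $x_i' = x_i$. By \eqref{eq:Push}, the other terms contribute
\[
\int_E \frac{G(-t) - G(0)}{-t} = - \int_Y\, [t^0]\, \frac{G(-t) - G(0)}{\prod_i (x_i + t)}.
\]
The quotient $G(0)/\prod_i (x_i + t)$ involves only negative powers of $t$, so it can be dropped. Since $Q$ is even, the formula follows.
\end{proof}

\begin{lemma}\label{lem:Wu}
Let $z \in \LL_n$. Modulo $2$, the series $S_z(t)$ is a power series with constant term $\Phi(z)^2$. If $n$ is odd, then $S_z(t) \equiv 0 \pmod 2$.
\end{lemma}

\begin{proof}
We may assume that $z = [X]$, and we compute modulo $2$. Wu's theorem \cite[Theorem~11.14]{MilnorS74} is equivalent to the identity $\int_X \mathrm{Sq}(\alpha)\, w(X)^{-1} = \int_X \alpha$ for $\alpha \in H^*(X; \F_2)$. Here $w(X) = \prod_i (1 + x_i)$ and $\mathrm{Sq}(x_i) = x_i(1 + x_i)$. For a homogeneous symmetric polynomial $g$ of degree $j$, homogenizing this identity gives
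\[
\int_X \frac{g\big(x_1(x_1 + t), \ldots, x_n(x_n + t)\big)}{\prod_i (x_i + t)} = t^{2j - 2n} \int_X g(x_1, \ldots, x_n).
\]
The integral on the right is zero unless $j = n$. So the power of $t$ can be omitted, and the resulting identity holds for all symmetric power series $g$ with coefficients in $(R/2)[\![t]\!]$.

The product $Q(x)\, Q(x+t)$ is symmetric in $x^2$ and $(x+t)^2$. Their sum is $t^2$ and their product is $(x(x+t))^2$. Hence
\[
Q(x)\, Q(x+t) = \tilde{q}\big((x(x+t))^2\big)
\]
for a power series $\tilde{q}$ over $(R/2)[\![t]\!]$, which reduces to $1 + \sum_r a_r^2 u^r$ at $t = 0$. We obtain
\[
S_X(t) = \int_X \prod_i \tilde{q}(x_i^2).
\]
This vanishes if $n$ is odd. Its value at $t = 0$ is obtained from $\Phi(X)$ by substituting $a_r^2$ for $a_r$, so it equals $\Phi(X)^2$.
\end{proof}

\begin{proposition}\label{pr:Half}
Suppose that $m$ is even and $\Phi(Y) \in 2R$. Then
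\[
\Phi(Y^{[2]}) \equiv \big(\tfrac{1}{2}\, \Phi(Y)\big)^2 \pmod 2.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Classical}\eqref{item:Poly}, the coefficient of $a_r$ in $\Phi(u_{2r})$ is odd. So the $\Phi(u_{2r})$ are algebraically independent modulo $2$, and the kernel of $\LL \to R/2$ is the ideal $(2, u_1, u_3, \ldots)$. We can therefore write
\[
[Y] = 2z + \sum_{i \text{ odd}} u_i w_i,
\]
with $z \in \LL_m$ and each $w_i \in \LL$ of odd degree. Then $\Phi(Y) = 2 \Phi(z)$. By Lemma~\ref{lem:Wu}, we have $S_Y \equiv 2 S_z \pmod 4$. Also $Q(2t) \equiv 1 \pmod 4$. Lemmas~\ref{lem:HilbFormula} and \ref{lem:Wu} now give
\[
2\, \Phi(Y^{[2]}) \equiv -2\, [t^0]\, S_z(t) \equiv 2\, \Phi(z)^2 \pmod 4. \qedhere
\]
\end{proof}

\subsection{The generators}

\begin{notation}\label{nota:Generators}
For each $k \geq 1$, choose $i$ and $j$ with $i + j = k$ as follows.
\begin{itemize}
\item If $k = 1$, take $(i,j) = (1,0)$.
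\item If $k \geq 2$ is a power of $2$, take $i = j = k/2$.
\item Otherwise, take $0 < i < k$ with $\binom{k}{i}$ odd.
\end{itemize}
Let $Y_k$ be a smooth anticanonical divisor in $\PP^1 \times \PP^{2i} \times \PP^{2j}$, and let $X_k = Y_k^{[2]}$. By Lemma~\ref{lem:HilbSpin}, $X_k$ is a spin variety of dimension $4k$. For $k \geq 2$, let $g_k \in R/2$ be the coefficient of $u^i v^j$ in
\[
\frac{q(u)^{2i+1}\, q(v)^{2j+1}}{q(u+v)}.
\]
It is homogeneous of weight $k$.
\end{notation}

\begin{lemma}\label{lem:Values}
We have $\kb(X_1) = 1$. For $k \geq 2$, we have $\kb(X_k) = g_k^2 + (\text{terms of lower weight})$.
\end{lemma}

\begin{proof}
The surface $Y_1$ is a K3 surface, so $X_1$ has $c_1 = 0$, $c_2^2 = 828$, and $c_4 = 324$ \cite{EllingsrudGL01}. The constant term of $\ka(X_1)$ is $(3c_2^2 - c_4)/720 = 3$. The coefficient of $a_1$ is $\chi(T + T^{\vee} - 8)$, which is even by \eqref{eq:Duality}. The Pontryagin numbers $p_1^2 = 4c_2^2$ and $p_2 = c_2^2 + 2c_4$ are even. Thus $\kb(X_1) = 1$.

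Let $k \geq 2$. Put $M = \PP^{2i} \times \PP^{2j}$, with hyperplane classes $x$ and $y$, and let $\epsilon$ be the class of a point on $\PP^1$. With $h(z) = z/Q(z)$, we have
\begin{align*}
\Phi(Y_k) &= \int_{\PP^1 \times M} Q(x)^{2i+1}\, Q(y)^{2j+1}\, h\big(2\epsilon + c_1(M)\big) \\
&= 2 \int_M Q(x)^{2i+1}\, Q(y)^{2j+1}\, h'\big(c_1(M)\big).
\end{align*}
Modulo $2$, we have $h' = 1/Q$ and $c_1(M)^2 = x^2 + y^2$. So $\frac{1}{2} \Phi(Y_k)$ reduces to $g_k$. By Proposition~\ref{pr:Half}, the top weight part $\Phi(X_k)$ of $\ka(X_k)$ reduces to $g_k^2$.
\end{proof}

\begin{lemma}\label{lem:Independent}
The elements $g_2, g_3, \ldots$ are algebraically independent over $\F_2$.
\end{lemma}

\begin{proof}
The coefficient of $a_k$ in $g_k$ is $\binom{k}{i}$. It is $0$ if $k$ is a power of $2$, and $1$ otherwise. Let $m \geq 2$ be a power of $2$. Then $g_2, \ldots, g_m$ are $m-1$ weighted homogeneous polynomials in the $m-1$ variables $a_1, \ldots, a_{m-1}$. It suffices to show that the origin is their only common zero over $\overline{\F}_2$, for then they form a homogeneous system of parameters.

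Consider a nonzero common zero, and let $i$ be the least index with $a_i \neq 0$. Every decomposable monomial of weight less than $2i$ vanishes at this point. If $i$ is not a power of $2$, then $g_i = a_i \neq 0$, a contradiction. So $i$ is a power of $2$, and $2i \leq m$. For $i < k < 2i$, we get $a_k = g_k = 0$. Since $g_{2i}$ does not involve $a_{2i}$, we can compute its value using $q(u) = 1 + a_i u^i$. Put $U = a_i u^i$ and $U' = a_i v^i$. Modulo $U^2$ and $U'^2$, the series defining $g_{2i}$ becomes
\[
\frac{(1+U)(1+U')}{1 + U + U'} = 1 + UU'.
\]
Hence $g_{2i} = a_i^2 \neq 0$, again a contradiction.
\end{proof}

For a partition $\lambda = (\lambda_1, \lambda_2, \ldots)$, write $X_{\lambda} = X_{\lambda_1} \times X_{\lambda_2} \times \cdots$.

\begin{corollary}\label{cor:Independent}
As $\lambda$ runs through the partitions of a fixed $k \geq 0$, the elements $\kb(X_{\lambda}) \in R/2$ are linearly independent.
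\end{corollary}

\begin{proof}
The top weight part of $\kb(X_{\lambda})$ is $\prod_{\lambda_r \geq 2} g_{\lambda_r}^2$. A partition of $k$ is determined by its parts greater than $1$, so these products are distinct monomials in the $g_r$. They are linearly independent by Lemma~\ref{lem:Independent}.
\end{proof}

\section{Specialization to positive characteristic}\label{sec:DVR}

\subsection{Passing through the Witt vectors}

In this subsection, suppose that $\cha \kk > 0$. Let $D$ be the ring of Witt vectors of $\kk$, a discrete valuation ring with residue field $\kk$ and fraction field of characteristic zero.

\begin{lemma}\label{lem:Specialize}
Let $\cX$ be a smooth projective $D$-scheme of pure relative dimension. Its two fibers have the same Chern vector. If the canonical bundle of the generic fiber is a square, then so is that of the special fiber.
\end{lemma}

\begin{proof}
The first claim follows from specialization of cycles \cite[\S 20.3]{Fulton98}. Since $\cX$ is regular, a square root of the canonical bundle on the generic fiber extends to a line bundle $\te$ on $\cX$. Then $\om_{\cX/D} \ot \te^{-2} \cong \cO(F)$ for a divisor $F$ supported on the special fiber. The components of the special fiber are disjoint, and their sum is a principal divisor. Hence $\cO(F)$ restricts to the trivial bundle on the special fiber.
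\end{proof}

\begin{proposition}\label{pr:Generators}
For each $k \geq 1$, there is a spin variety over $\kk$ with the same Chern vector as $X_k$.
\end{proposition}

\begin{proof}
Choose a smooth anticanonical divisor in $\PP^1 \times \PP^{2i} \times \PP^{2j}$ over $\kk$, by Bertini's theorem. Lifting its equation gives a smooth projective $D$-scheme $\cY$. A length two subscheme of a smooth variety is a local complete intersection, and its normal sheaf has no $H^1$. So the relative Hilbert scheme $\cY^{[2]}$ is smooth and projective over $D$, of relative dimension $4k$. Its generic fiber is a variety $X_k$ as in Notation~\ref{nota:Generators}. Now apply Lemmas~\ref{lem:HilbSpin} and \ref{lem:Specialize}.
\end{proof}

We keep the notations $X_k$ and $X_{\lambda}$ for these varieties and their products.

\subsection{The group of Chern vectors}

Let $\kk$ again have any characteristic. Let $G^N_n(\kk) \subset Z^N_n$ be the subgroup generated by the varieties over $\kk$ whose canonical bundle is an $N$th power.

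\begin{theorem}\label{thm:Group}
Let $N, n \geq 1$.
\begin{enumerate}
\item If $N$ is even and $n = 4k$ or $4k+2$, then $B^N_n$ is the kernel of $\kb$ on $Z^N_n$, and $Z^N_n / B^N_n \cong (\Z/2)^{P(k)}$.
\item If $N$ is even, $\cha \kk \neq 2$, and $n \equiv 2 \pmod 4$, then $G^N_n(\kk) = B^N_n$. In all other cases, $G^N_n(\kk) = Z^N_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $B^N_n \subset G^N_n(\kk)$ by Proposition~\ref{pr:Divisors}. If $N$ or $n$ is odd, Corollary~\ref{cor:Bound} finishes the proof. So let $N$ be even, and let $n = 4k$ or $4k+2$. By Lemma~\ref{lem:KillBoundary} and Corollary~\ref{cor:Bound}, we have a linear map
\begin{equation}\label{eq:Kappa}
\kb \colon Z^N_n / B^N_n \to R/2
\end{equation}
whose source has dimension at most $P(k)$. Any $P(k)$ elements with linearly independent images therefore form a basis of the source, and their existence shows that \eqref{eq:Kappa} is injective.

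Let $n = 4k$. Apply Lemma~\ref{lem:Triple} to the spin varieties $X_{\lambda}$ over $\kk$, where $\lambda$ runs through the partitions of $k$. By Corollary~\ref{cor:Independent}, this gives such a basis, consisting of elements of $G^N_n(\kk)$. Both claims follow.

Let $n = 4k+2$, and suppose first that $\cha \kk = 2$. By \cite{BombieriM76}, there is a non-classical Enriques surface $\Sigma$ over $\kk$. It has $\om_{\Sigma} \cong \cO_{\Sigma}$ and $\chi(\cO_{\Sigma}) = 1$, hence $c_2 = 12$ and $\ka(\Sigma) = 1 - 24 a_1$. So $\kb(\Sigma \times X_{\lambda}) = \kb(X_{\lambda})$. Applying Lemma~\ref{lem:Triple} to these products again gives a basis consisting of elements of $G^N_n(\kk)$. This proves (2) in characteristic $2$. It also proves (1), which does not involve the field.

Finally, let $n = 4k+2$ and $\cha \kk \neq 2$. By Lemma~\ref{lem:Rokhlin}, the group $G^N_n(\kk)$ lies in the kernel of $\kb$, and this kernel is $B^N_n$ by (1).
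\end{proof}

Since $Z^N_n$ is the group of $N$-admissible vectors and the Rokhlin condition is the vanishing of $\kb$, this proves Theorem~\ref{thm:GroupIntro}.

\begin{remark}
Let $X$ be a spin variety of dimension $4k+2$ in characteristic $2$ with $\kb(X) \neq 0$. Then no pair $(X, \te)$ with $\te^2 \cong \om_X$ lifts to such a pair in characteristic zero. The theorem shows that this numerical obstruction takes exactly $2^{P(k)}$ values, including zero.
\end{remark}

\section{Effectivity for spin varieties}\label{sec:Effective}

It remains to show that differences of Chern vectors of spin varieties are again Chern vectors of spin varieties. We follow Milnor's argument for arbitrary varieties \cite[Chapter~VII]{Stong68}, which needs examples of both signs for $s_n$.

\begin{lemma}\label{lem:Signs}
For every $n \geq 1$, there are spin varieties of dimension $n$ over $\kk$ with $s_n < 0$ and with $s_n > 0$.
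\end{lemma}

\begin{proof}
A smooth hypersurface of degree $d = n+4$ in $\PP^{n+1}$ has canonical bundle $\cO(2)$, and $s_n = d(n + 2 - d^n) < 0$. We turn to the positive sign.

For $n = 1$, take $\PP^1$. For $n = 4$, take $X_1$, which has $s_4 = 2c_2^2 - 4c_4 = 360$.

For $n \geq 3$ with $n \neq 4$, let $A$ be an ample line bundle on $M = (\PP^1)^{n-3}$, and take $X = \PP(A^2 \oplus \cO^{\oplus 3})$. Its canonical bundle $\om_M \ot A^{-2} \ot \cO(-4)$ is a square. With $x = c_1(A^2)$, formula~\eqref{eq:Push} gives
\[
s_n(X) = \int_X \big((t+x)^n + 3t^n\big) = \left( \binom{n-1}{2} + 3(-1)^{n-1} \right) \int_M x^{n-3} > 0.
\]

For $n = 2$, we use the construction of Kodaira and Atiyah \cite{Kodaira67, Atiyah69}. Choose an odd prime $r \neq \cha \kk$. Let $C$ be a connected \'etale $\Z/r$-cover of a curve of genus $2$. Sending a point to its orbit defines a morphism $C \to \Pic^r(C)$. Pull back the finite \'etale map $\Pic^1(C) \to \Pic^r(C)$ given by $r$th powers, and let $f \colon C' \to C$ be a connected component of the result. Let $\Gamma \subset C' \times C$ be the union of the graphs of the maps $\gamma \circ f$ for $\gamma \in \Z/r$. These graphs are disjoint and have negative self-intersection, so $\Gamma$ is smooth and $\Gamma^2 < 0$.

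By construction, $\cO(\Gamma)$ is the product of an $r$th power and a line bundle pulled back from $C'$. The latter has degree divisible by $r$, because $\Gamma$ has degree $r \deg f$ on each curve $C' \times \{c\}$. So $\cO(\Gamma) \cong A^r$ for some line bundle $A$. Let $X \to C' \times C$ be the cyclic cover of degree $r$ branched along $\Gamma$. It is smooth, and its tangent class is the pullback of $T_{C' \times C} + A - A^r$. Its canonical bundle is a square, since $r - 1$ is even and the canonical bundle of a curve is a square. Finally,
\[
s_2(X) = r(1 - r^2) \int_{C' \times C} c_1(A)^2 = \frac{1 - r^2}{r}\, \Gamma^2 > 0. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Spin}
For $n \geq 1$, every element of $G^2_n(\kk)$ is the Chern vector of a spin variety over $\kk$. Consequently, Theorem~\ref{thm:SpinIntro} holds.
\end{theorem}

\begin{proof}
Let $E_n \subset V_n$ be the set of Chern vectors of spin varieties over $\kk$. It is closed under addition, and $E_i E_j \subset E_{i+j}$. We first show by induction on $n$ that the cone $\Q_{\geq 0} E_n$ is all of $V_n$. By the induction hypothesis, it contains every decomposable element. These form the hyperplane $s_n = 0$, by Theorem~\ref{thm:Classical}\eqref{item:Poly}. By Lemma~\ref{lem:Signs}, the cone also contains a point on each side of this hyperplane. So it equals $V_n$.

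Now let $v \in E_n$. There is an integer $m \geq 1$ with $-mv \in E_n$, and then
\[
-v = (m-1)v + (-mv) \in E_n.
\]
Thus $E_n$ is a group, and it equals $G^2_n(\kk)$. Theorem~\ref{thm:Group} with $N = 2$ identifies this group as stated in Theorem~\ref{thm:SpinIntro}.
\end{proof}

\begin{corollary}\label{cor:Complex}
Let $M$ be a closed stably complex manifold of real dimension $2n > 0$ whose first Chern class is divisible by $2$. Then $M$ is complex cobordant to a spin variety over $\C$.
\end{corollary}

\begin{proof}
The manifold $M$ is spin. By \cite{AtiyahH59}, its $\Ahat$-genus twisted by a virtual complex bundle is an integer. If $n \equiv 2 \pmod 4$, this integer is even when the bundle is the complexification of a virtual real bundle. So the Chern vector of $M$ is $2$-admissible, and it satisfies the Rokhlin condition if $n \equiv 2 \pmod 4$. Theorem~\ref{thm:SpinIntro} gives a spin variety with the same Chern numbers, and Chern numbers determine the complex cobordism class.
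\end{proof}

\end{document}
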